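\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Non-triviality of spaces of analytic functions]{An explicit proof of the non-triviality criterion for spaces of analytic functions with rapid decay on strips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Debrouwere and Vindas that determines how fast a non-zero analytic function can decay on horizontal strips. In the Beurling case, the required entire function is written down as the exponential of a power series, and its decay follows by summing an elementary inequality for $\re z^{2p}$. No duality or approximation argument is involved. We deduce their non-triviality criterion for the Gelfand-Shilov spaces $\mathcal{S}^{(p!)}_{(M_p)}$ and $\mathcal{S}^{\{p!\}}_{\{M_p\}}$, as well as their density theorem, from which we remove a hypothesis.
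\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to prove the non-triviality theorem of Debrouwere and Vindas \cite{DV} by exhibiting an element of each of the spaces in question. These are the test function spaces for the hyperfunctions and ultrahyperfunctions of fast growth.

The theorem settles a case of the problem, going back to Gelfand and Shilov \cite{GS}, of deciding which combinations of regularity and decay are possible for a non-zero function. An account of the history of this problem can be found in the recent work of Neyt \cite{Neyt}, who solves it for a large class of pairs of weight sequences subject to regularity conditions. The theorem also enters the study of the Cauchy-Riemann operator on weighted spaces \cite{DVV} and of sequence space representations \cite{Debrouwere,Sliwa}.

Let us recall the statement. Fix a non-decreasing function $\omega:[0,\infty)\to[0,\infty)$, put $T^h=\{z\in\C:|\im z|<h\}$, and consider the condition
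\begin{equation}\label{norm}
\|\varphi\|_{h,\lambda}:=\sup_{z\in T^h}|\varphi(z)|e^{\omega(\lambda|\re z|)}<\infty .
\end{equation}
The Beurling type space $\mathcal{U}_{(\omega)}(\C)$ consists of the entire functions that fulfill \eqref{norm} for all $h,\lambda>0$. The Roumieu type space $\mathcal{A}_{\{\omega\}}(\R)$ consists of the functions that, for some $h,\lambda>0$, are analytic on $T^h$ and fulfill \eqref{norm}. The theorem says that the first space is non-trivial exactly when
\begin{equation}\label{growth}
\omega(t)=o(e^{\mu t}),\qquad t\to\infty,
\end{equation}
for all $\mu>0$, and the second one exactly when \eqref{growth} holds for some $\mu>0$. For the Gelfand-Shilov spaces $\mathcal{S}^{(p!)}_{(M_p)}$ and $\mathcal{S}^{\{p!\}}_{\{M_p\}}$ the criterion becomes
\begin{equation}\label{sequence}
\sup_{p\geq2}\frac{(\log p)^p}{h^pM_p}<\infty
\end{equation}
for all $h>0$ and for some $h>0$, respectively.

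The difficult part is existence in the Beurling case, where one function has to work on all strips. In \cite{DV}, functions on a fixed strip are obtained from Poisson integrals. Analytic representations of functionals and the Hahn-Banach theorem then show that they can be approximated by functions on wider strips, and a Mittag-Leffler argument produces an entire function. Debrouwere, Van Boxstael, and Vindas \cite{DVV} later carried out the approximation by means of a weighted Runge theorem. The shortest earlier route known to us is provided by a lemma of \'Sliwa \cite[Lemma 2.1]{Sliwa}, stated for the weights $\lambda\omega(t)$ in place of $\omega(\lambda t)$. He widens the strip by truncating the Fourier inversion integral and multiplying by $\exp(-\delta\cosh az)$, repeats this infinitely often with summable errors, and passes to the limit.

We dispense with the passage from one strip to the next altogether. If \eqref{growth} holds for all $\mu>0$, we show that
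\begin{equation}\label{formula}
\Phi(z)=\exp\left(-2\sum_{n=2}^{\infty}\left(\frac{z^2}{np_n}\right)^{p_n}\right),
\qquad p_n=\lceil\log(n+\omega(n))\rceil,
\end{equation}
belongs to $\mathcal{U}_{(\omega)}(\C)$. The reason is that $p_n=o(n)$, so that $\sqrt{np_n}$ is much larger than $p_n$ and much smaller than $n$. On a given strip, the $n$th term of the series can have negative real part only where $|z|=O(p_n)$, and there it is negligible. Where $|z|$ is comparable to $n$, this term alone exceeds $\omega(n)$. The complete verification consists of Lemma \ref{power} and Proposition \ref{construction}. Note that $\Phi$ has no zeros and is positive on $\R$.

Several ingredients are classical. Majorizing a given function by a power series, with one monomial for each unit interval, is a device that goes back to Poincar\'e \cite{Poincare}. The functions $\exp(-z^{2p})$ are standard examples in the theory of Gelfand and Shilov, and Lemma \ref{power} is the usual estimate for them with the dependence on $p$ made explicit. Infinite products of a different kind, formed from dilates of a single entire function, are used in \cite{Neyt}. For necessity and for the Roumieu case we use the comparison function $\cosh\mu z$ of the Phragm\'en-Lindel\"of method \cite{PL}, and we claim no novelty there. Our contribution is the choice of exponents and scales in \eqref{formula}, together with the observation that it controls all strips at once.

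Section \ref{sect-weights} fixes the terminology and relates \eqref{growth} to \eqref{sequence}. Section \ref{sect-strip} contains the two estimates on which the proof rests. In Section \ref{sect-spaces} we obtain the criterion and its version for Gelfand-Shilov spaces, and we prove the density assertion that accompanies it in \cite[Theorem 5.9]{DV}. The analytic representation theory of \cite{DV} is neither used nor reproved here.

\section{Weight functions and weight sequences}\label{sect-weights}

By a \emph{weight function} we mean any non-decreasing $\omega:[0,\infty)\to[0,\infty)$, regarded as an even function on $\R$. The standing assumption $\log t=o(\omega(t))$ of \cite{DV} will not be needed. Monotonicity gives
\begin{equation}\label{subadditive}
\omega(s+t)\leq\omega(2s)+\omega(2t),\qquad s,t\in\R.
\end{equation}
We name the two growth conditions as in \cite{DV}:
\begin{itemize}
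\item[$(\epsilon)_0$] \eqref{growth} holds for all $\mu>0$,
\item[$(\epsilon)_\infty$] \eqref{growth} holds for some $\mu>0$.
\end{itemize}
They are equivalent to the convergence of $\int_0^\infty\omega(s)e^{-\mu s}\dd s$ for all, respectively some, $\mu>0$, because $\omega(t)e^{-\mu t}\leq\mu\int_t^\infty\omega(s)e^{-\mu s}\dd s$.

Let $(M_p)_{p\in\N}$ be an arbitrary sequence of positive numbers. Its associated function $M:[0,\infty)\to[0,\infty]$ is given by $M(0)=0$ and
\[
M(t)=\sup_{p\in\N}\log\frac{t^pM_0}{M_p},\qquad t>0.
\]
We also extend it evenly to $\R$. It is a weight function whenever it is finite. The following lemma (cf.\ \cite[Proposition 2.7]{DV}) is only needed for Corollary \ref{GelfandShilov}.

\begin{lemma}\label{translation}
Condition \eqref{sequence} holds for all (some) $h>0$ if and only if $M$ is finite and satisfies $(\epsilon)_0$ ($(\epsilon)_\infty$).
\end{lemma}

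\begin{proof}
We may take $M_0=1$. Suppose that $M(t)=o(e^{\mu t})$ and put $t=\mu^{-1}\log p$. For large $p$ we have $M(t)\leq p$, hence $t^p/M_p\leq e^p$. This gives \eqref{sequence} with $h=e\mu$.

Conversely, if the supremum in \eqref{sequence} equals $C<\infty$, then
\[
\log\frac{t^p}{M_p}\leq\log C+p\log\frac{ht}{\log p},\qquad p\geq2,\ t>0.
\]
The last term is non-positive if $p\geq e^{ht}$, and at most $2hte^{ht}$ otherwise. The indices $p=0,1$ contribute $O(\log t)$ as $t\to\infty$. Thus $M$ is finite and $M(t)=o(e^{2ht})$.
\end{proof}

\section{Decay of analytic functions on strips}\label{sect-strip}

In this section we estimate the function \eqref{formula} and then bound the decay that is possible on a fixed strip. Throughout, $z=x+iy$.

\begin{lemma}\label{power}
For every integer $p\geq1$ and every $z\in\C$,
\[
|z|^{2p}\leq2\re(z^{2p})+3(3py)^{2p}.
\]
\end{lemma}

\begin{proof}
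If $|z|\leq3p|y|$, then $|z|^{2p}-2\re(z^{2p})\leq3|z|^{2p}\leq3(3py)^{2p}$. Otherwise, write $z=\pm|z|e^{i\theta}$ with $|\theta|\leq\pi/2$. Then
\[
|\theta|\leq\frac{\pi}{2}|\sin\theta|=\frac{\pi|y|}{2|z|}\leq\frac{\pi}{6p},
\]
so that $2\re(z^{2p})=2|z|^{2p}\cos(2p\theta)\geq|z|^{2p}$.
\end{proof}

\begin{proposition}\label{construction}
Let $\omega$ be a weight function with the property $(\epsilon)_0$. Then \eqref{formula} defines an entire function, and for all $h,\lambda>0$ there is $C>0$ such that
\begin{equation}\label{decay}
|\Phi(z)|\leq Ce^{-\lambda|x|-\omega(\lambda x)},\qquad z\in T^h.
\end{equation}
\end{proposition}

\begin{proof}
Denote the series in \eqref{formula} by $g(z)$, so that $\Phi=e^{-2g}$. The positive integers $p_n$ satisfy
\[
e^{p_n}\geq n+\omega(n)\qquad\text{and}\qquad p_n/n\to0,
\]
the latter by $(\epsilon)_0$. For each $h>0$,
\[
B_h:=\sum_{n=2}^\infty\left(\frac{9h^2p_n}{n}\right)^{p_n}<\infty,
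\]
since the $n$th term is eventually at most $e^{-2p_n}\leq n^{-2}$. This series majorizes that of $g$ term by term on the disc $|z|\leq h$, so $g$ is entire. Apply Lemma \ref{power} with $p=p_n$, divide by $(np_n)^{p_n}$, and sum over $n$. As $|x|\leq|z|$, we get $g(x)\leq2\re g(z)+3B_h$ on $T^h$, that is,
\begin{equation}\label{reduction}
|\Phi(z)|\leq e^{3B_h}e^{-g(x)},\qquad z\in T^h.
\end{equation}

All terms of $g(x)$ are non-negative. We keep only the one with $n=\lceil\lambda|x|\rceil$. Since $x^2/(np_n)=(x/n)^2(n/p_n)\to\infty$ as $|x|\to\infty$, we have for large $|x|$
\[
g(x)\geq\left(\frac{x^2}{np_n}\right)^{p_n}\geq e^{p_n}\geq n+\omega(n)\geq\lambda|x|+\omega(\lambda x).
\]
Hence $\lambda|x|+\omega(\lambda x)-g(x)$ is bounded above on $\R$, and \eqref{decay} follows from \eqref{reduction}.
\end{proof}

In the opposite direction, the maximum principle on a rectangle is enough.

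\begin{proposition}\label{obstruction}
Let $\omega$ be a weight function. If $\varphi\not\equiv0$ is analytic on $T^h$ and $|\varphi(z)|e^{\omega(x)}$ is bounded there, then $\omega(t)=O(e^{\mu t})$ for every $\mu>\pi/(2h)$.
\end{proposition}

\begin{proof}
We may assume that $|\varphi(z)|\leq e^{-\omega(x)}$. Choose $x_0\in\R$ with $\varphi(x_0)\neq0$. For $t>|x_0|$, consider
\[
F(z)=\varphi(z)\exp\left(\omega(t)\frac{\cosh\mu z}{\cosh\mu t}\right)
\]
on the rectangle $|x|\leq t$, $|y|\leq\pi/(2\mu)$, which lies in $T^h$. The function $\re\cosh\mu z=\cosh\mu x\cos\mu y$ vanishes on the horizontal sides and is at most $\cosh\mu t$ on the vertical sides. Therefore $|F|\leq1$ on the boundary, and so $|F(x_0)|\leq1$. Since $\cosh\mu x_0\geq1$, this gives
\[
\omega(t)\leq\cosh(\mu t)\log\frac{1}{|\varphi(x_0)|}.\qedhere
\]
\end{proof}

\section{Non-triviality of the spaces of rapidly decaying functions}\label{sect-spaces}

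\subsection{The criterion}
We are ready to prove the theorem of Debrouwere and Vindas.

\begin{theorem}\label{main}
For every weight function $\omega$,
\[
\mathcal{U}_{(\omega)}(\C)\neq\{0\}\iff(\epsilon)_0,
\qquad
\mathcal{A}_{\{\omega\}}(\R)\neq\{0\}\iff(\epsilon)_\infty .
\]
\end{theorem}

\begin{proof}
Let $\varphi\not\equiv0$ be analytic on $T^h$ with $\|\varphi\|_{h,\lambda}<\infty$. Proposition \ref{obstruction}, applied to the weight $\omega(\lambda\,\cdot)$, yields \eqref{growth} for every $\mu>\pi/(2h\lambda)$. This proves that both conditions are necessary.

If $(\epsilon)_0$ holds, then $\Phi\in\mathcal{U}_{(\omega)}(\C)$ by Proposition \ref{construction}, and $\Phi(0)=1$. If \eqref{growth} holds for some $\mu>0$, take $\varphi(z)=\exp(-\cosh\mu z)$. As $\cos1>1/2$, we have $|\varphi(z)|\leq\exp(-e^{\mu|x|}/4)$ on $T^{1/\mu}$, whence $\|\varphi\|_{1/\mu,1}<\infty$.
\end{proof}

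\begin{remark}
The two variants of the criterion in \cite[Proposition 4.3 and Theorem 7.2]{DV} follow in the same way.

$(i)$ The width of the strip may be prescribed. Indeed, the proof that $(\epsilon)_0$ is necessary only requires $\lambda$ to be arbitrarily large, and in the Roumieu case $\exp(-\cosh\mu\lambda z)$ has finite norm $\|\cdot\|_{1/(\mu\lambda),\lambda}$ for every $\lambda>0$.

$(ii)$ The theorem remains true if $\omega(\lambda|\re z|)$ is replaced by $\lambda\omega(|\re z|)$ in \eqref{norm}. For necessity, apply Proposition \ref{obstruction} to $\lambda\omega$. The Roumieu example is unchanged. In the Beurling case, form $\Phi$ with the weight $\omega^2$, which also satisfies $(\epsilon)_0$, and use $\lambda\omega\leq\omega^2+\lambda^2$.
\end{remark}

In the remaining two subsections we need a bound for derivatives. If $k,r,\lambda>0$ and $\varphi$ is analytic on $T^{k+r}$, then Cauchy's inequalities on discs of radius $r$ and \eqref{subadditive} give
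\begin{equation}\label{cauchy}
\|\varphi^{(q)}\|_{k,\lambda}\leq\frac{q!}{r^q}\,e^{\omega(2\lambda r)}\|\varphi\|_{k+r,2\lambda},\qquad q\in\N.
\end{equation}

\subsection{Gelfand-Shilov spaces}
Recall that $\mathcal{S}^{(p!)}_{(M_p)}$ ($\mathcal{S}^{\{p!\}}_{\{M_p\}}$) consists of those $\varphi\in C^\infty(\R)$ such that
\begin{equation}\label{GSdef}
\sup_{p,q\in\N}\,\sup_{x\in\R}\frac{|x^p\varphi^{(q)}(x)|}{\ell^{p+q}M_p\,q!}<\infty
\end{equation}
for all (some) $\ell>0$. The identification of these spaces with those of Theorem \ref{main} is standard. We include it to make clear that no condition on the sequence is required.

\begin{corollary}\label{GelfandShilov}
Let $(M_p)_{p\in\N}$ be a sequence of positive numbers. The space $\mathcal{S}^{(p!)}_{(M_p)}$ ($\mathcal{S}^{\{p!\}}_{\{M_p\}}$) is non-trivial if and only if \eqref{sequence} holds for all (some) $h>0$.
\end{corollary}

\begin{proof}
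Taking the supremum over $p$, we see that \eqref{GSdef} is equivalent to
\begin{equation}\label{GSbound}
|\varphi^{(q)}(x)|\leq C\ell^qq!\,e^{-M(x/\ell)},\qquad x\in\R,\ q\in\N,
\end{equation}
for some $C>0$. Such a function extends analytically to $T^{1/\ell}$, and its Taylor series at $x$ gives $|\varphi(z)|\leq2Ce^{-M(x/\ell)}$ on $T^{1/(2\ell)}$.

If $M$ takes the value $\infty$, then $\varphi$ vanishes on a half-line, hence identically. In this case both spaces are trivial, and \eqref{sequence} fails for every $h$ by Lemma \ref{translation}.

If $M$ is finite, take $\omega=M$. We have just seen that \eqref{GSbound} implies $\|\varphi\|_{1/(2\ell),1/\ell}<\infty$. Conversely, if $\varphi$ is analytic on $T^{2/\ell}$ and $\|\varphi\|_{2/\ell,2/\ell}<\infty$, then \eqref{cauchy} with $k=r=\lambda=1/\ell$ yields \eqref{GSbound}. Thus $\mathcal{S}^{(p!)}_{(M_p)}=\mathcal{U}_{(M)}(\C)$ and $\mathcal{S}^{\{p!\}}_{\{M_p\}}=\mathcal{A}_{\{M\}}(\R)$, and it remains to apply Theorem \ref{main} and Lemma \ref{translation}.
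\end{proof}

\subsection{Density}
Let $\mathcal{A}^h_{(\omega)}$ be the space of analytic functions $f$ on $T^h$ with $\|f\|_{k,\lambda}<\infty$ for all $0<k<h$ and $\lambda>0$, topologized by these norms. In \cite[Theorem 5.9]{DV}, non-triviality is derived from the density of $\mathcal{U}_{(\omega)}(\C)$ in $\mathcal{A}^h_{(\omega)}$, which is shown there under the extra hypothesis that $2\omega(t)\leq\omega(Ht)+O(1)$ for some $H\geq1$. With $\Phi$ at hand, density follows from Weierstrass's method of convolution with an entire kernel, and that hypothesis can be dropped.

\begin{theorem}\label{density}
If the weight function $\omega$ satisfies $(\epsilon)_0$, then $\mathcal{U}_{(\omega)}(\C)$ is dense in $\mathcal{A}^h_{(\omega)}$ for every $h>0$.
\end{theorem}

\begin{proof}
Since $\Phi$ is positive and integrable on $\R$, we can put $\psi=\Phi/\int_\R\Phi$. Let $f\in\mathcal{A}^h_{(\omega)}$, $0<k<h$, and $\lambda>0$. For integers $j\geq1$, define
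\[
f_j(z)=j\int_\R f(t)\psi(j(z-t))\dd t=\int_\R f(x-s/j)\psi(s+ijy)\dd s .
\]
The first integral is an entire function of $z$, by \eqref{decay} and the boundedness of $f$ on $\R$. From \eqref{subadditive} we have
\begin{equation}\label{shift}
\omega(\lambda x)\leq\omega(2\lambda(x-u))+\omega(2\lambda s),\qquad|u|\leq|s|.
\end{equation}
Consequently,
\[
|f_j(z)|e^{\omega(\lambda x)}\leq\|f\|_{k,2\lambda}\int_\R e^{\omega(2\lambda s)}|\psi(s+ijy)|\dd s .
\]
For fixed $j$, the right-hand side is bounded on every horizontal strip by \eqref{decay}. As $\lambda$ is arbitrary, $f_j\in\mathcal{U}_{(\omega)}(\C)$.

On $T^h$ we also have $f_j(z)=\int_\R f(z-s/j)\psi(s)\dd s$, because both sides are analytic there and agree on $\R$. Writing $f(z)-f(z-s/j)=\int_0^{s/j}f'(z-u)\dd u$ and using \eqref{shift} again, we obtain
\[
\|f-f_j\|_{k,\lambda}\leq\frac{\|f'\|_{k,2\lambda}}{j}\int_\R|s|e^{\omega(2\lambda s)}\psi(s)\dd s .
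\]
The integral is finite by \eqref{decay}, and $\|f'\|_{k,2\lambda}<\infty$ by \eqref{cauchy} with $0<r<h-k$. Hence $f_j\to f$ in $\mathcal{A}^h_{(\omega)}$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Debrouwere} A.~Debrouwere, \emph{Sequence space representations for spaces of entire functions with rapid decay on strips}, arXiv:2003.02364.

\bibitem{DVV} A.~Debrouwere, Q.~Van Boxstael, J.~Vindas, \emph{On the surjectivity of the Cauchy-Riemann and Laplace operators on weighted spaces of smooth functions}, arXiv:2501.03751.

\bibitem{DV} A.~Debrouwere, J.~Vindas, \emph{On the non-triviality of certain spaces of analytic functions. Hyperfunctions and ultrahyperfunctions of fast growth}, Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. RACSAM \textbf{112} (2018), 473--508; arXiv:1608.07859.

\bibitem{GS} I.~M.~Gelfand, G.~E.~Shilov, \emph{Generalized functions}, Vols.~2 and 3, Academic Press, New York, 1968 and 1967.

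\bibitem{Neyt} L.~Neyt, \emph{Optimal Beurling-H\"ormander-type uncertainty principles and nontriviality of Gelfand-Shilov spaces}, arXiv:2611.26041.

\bibitem{PL} E.~Phragm\'en, E.~Lindel\"of, \emph{Sur une extension d'un principe classique de l'analyse et sur quelques propri\'et\'es des fonctions monog\`enes dans le voisinage d'un point singulier}, Acta Math. \textbf{31} (1908), 381--406.

\bibitem{Poincare} H.~Poincar\'e, \emph{Sur les fonctions \`a espaces lacunaires}, Amer. J. Math. \textbf{14} (1892), 201--221.

\bibitem{Sliwa} W.~\'Sliwa, \emph{Kolmogorov widths and power series representations for entire functions with rapid decay on strips}, arXiv:2612.45074.

\end{thebibliography}

\end{document}
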